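\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HL}[1]{\ensuremath{\mathrm{HL}_{#1}}}
\DeclareMathOperator{\Mid}{Mid}

\title{The Approximation Threshold of Hub Labeling Is $\ln n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hub labelings are a standard data structure for distance queries. The $\ell_p$-norm of the label sizes can be approximated within $O(\log n)$, and Angelidakis, Makarychev and Oparin proved an $\Omega(\log n)$ hardness for $p=1$ and $p=\infty$. We determine the approximation threshold, including its leading constant, for every fixed $p\in[1,\infty)$.

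We show that for every $p\in[1,\infty]$ and $\varepsilon>0$, Hub Labeling is NP-hard to approximate within $(1-\varepsilon)\ln n$. This holds on unweighted graphs of diameter $3$, and also on unweighted graphs of maximum degree $3$. One reduction serves all norms, and its analysis uses Dvir's bound on Kakeya sets in finite fields. We then match the hardness with a deterministic $(\ln n+3)$-approximation for $p\le\frac12\ln n$ and a $(1+o(1))\ln n$-approximation for $p\le \ln n$. For larger $p$, including $p=\infty$, our ratio is $(2+o(1))\ln n$.
\end{abstract}

\section{Introduction}

A hub labeling stores with each vertex its distances to a few other vertices, so that the distance between any two vertices can be read from their two lists. The notion goes back to Cohen, Halperin, Kaplan and Zwick~\cite{CHKZ} (see also~\cite{GPPR}), and it underlies very fast route-planning methods~\cite{ADGW}. This paper asks how close to optimal a labeling computed in polynomial time can be.

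\begin{definition}[Hub Labeling]
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and positive edge lengths. A family $\{H_u\}_{u\in V}$ of subsets of $V$ \emph{covers} a pair $\{u,v\}$ if some shortest $u$--$v$ path meets $H_u\cap H_v$. It is a \emph{hub labeling} if it covers all pairs, including those with $u=v$. The set $H_u$ is the \emph{label} of $u$, and its members are \emph{hubs}.
\end{definition}

\begin{definition}
For $p\in[1,\infty]$, let $\|H\|_p$ be the $\ell_p$-norm of the vector $(|H_u|)_{u\in V}$. The problem \HL{p} is to find a hub labeling that minimizes $\|H\|_p$.
\end{definition}

The case $p=1$ measures the space used by the data structure, and $p=\infty$ measures its worst query time. Intermediate norms balance the two.

Cohen et al.~\cite{CHKZ} found an $O(\log n)$-approximation for \HL{1}, and Babenko, Goldberg, Gupta and Nagarajan~\cite{BGGN} obtained the same order for all $p$. NP-hardness was proved in~\cite{BGKSW} for \HL{1} and in~\cite{White} for \HL{\infty}. The work closest to ours is by Angelidakis, Makarychev and Oparin~\cite{AMO}, who showed that \HL{1} and \HL{\infty} are NP-hard to approximate within $c\ln n$ for some $c>0$. Angelidakis~\cite{Thesis} noted that this extends to $p=\Omega(\log n)$.

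The reductions of~\cite{AMO} produce weighted graphs of large degree. Their size is at least cubic in the universe size of the Set Cover instance they encode, so they cannot give $c>1/3$. We know of no later improvement, and of no published inapproximability result for a fixed $p\in(1,\infty)$.

\paragraph{Our Results.}
Our main theorem gives a gap between the \emph{largest} label in one case and the \emph{average} label in the other.

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$, given an $n$-vertex graph $G$ and an integer $K$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item[] \textbf{Yes:} some hub labeling of $G$ has $|H_u|\le K$ for all $u$.
\item[] \textbf{No:} every hub labeling of $G$ has $\frac1n\sum_u|H_u|>(1-\varepsilon)K\ln n$.
\end{itemize}
This holds (a) for unweighted graphs of diameter $3$, and (b) for unweighted graphs of maximum degree $3$.
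\end{theorem}

Since $\frac1n\|H\|_1\le n^{-1/p}\|H\|_p\le\|H\|_\infty$, the theorem applies to all norms at once.

\begin{corollary}
For every $\varepsilon>0$ and every $p\in[1,\infty]$, which may depend on $n$, it is NP-hard to approximate \HL{p} within $(1-\varepsilon)\ln n$ on either class of graphs.
\end{corollary}

We complement this with an algorithm for arbitrary graphs.

\begin{theorem}\label{thm:alg}
\HL{p} has a deterministic polynomial-time approximation algorithm with ratio
\begin{enumerate}
\item $\ln n+3$, if $1\le p\le\frac12\ln n$;
\item $\ln n+O(\log\log n)$, if $1\le p\le\ln n$;
\item $2\ln n+O(\log\log n)$, for every $p\in[1,\infty]$.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the best ratio achievable in polynomial time has leading term exactly $\ln n$ throughout the range $1\le p\le\ln n$. For larger $p$, and in particular for $p=\infty$, we show only that the leading constant lies between $1$ and $2$. We claim no novelty for the upper bound at $p=1$: there, a ratio of $\ln n+O(1)$ also follows from the usual analysis of the greedy algorithm of~\cite{CHKZ}, run with exact densest subgraphs.

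\paragraph{Organization and overview of results.}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} by rounding the relaxation of~\cite{AMO}. Each step chooses a hub and a threshold, as in the rounding of Kleinberg and Tardos~\cite{KT}. A potential function guides the choice, in the spirit of~\cite{Young,BGGN}. Our potential controls an exponential moment of the ratio between integral and fractional label sizes.

Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Here is the idea, stated informally. As in~\cite{AMO}, some vertices (clients) must solve a Set Cover instance in order to cover their pairs with other vertices (points). A gap of $\ln n$ requires $n^{1-o(1)}$ vertices of each kind. For $p>1$, a vertex that represents a set cannot afford to store all its clients, so it reaches them through a small number of intermediate vertices (routers). But a point may store routers too. If all clients use the same partial cover, the few points that they miss can cheaply repair the damage, and most of the gap is lost.

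We therefore force different clients to miss different points. We take a product of Set Cover with Vertex Cover in $j$-uniform hypergraphs, and give each client its own linearly sheared copy of this product. A client with a small label then misses a whole line in $\F_q^{j+1}$, whose direction is determined by the client. Lines in many directions have a large union, by the polynomial method of Dvir~\cite{Dvir}. So too many points would need repair.

Appendix~\ref{app:dir} extends the bounds to directed graphs and to reachability labelings.

\section{Preliminaries}

\subsection{Definitions}
We write $[m]=\{1,\dots,m\}$, and $\F_q$ for the field of prime order $q$. The set of vertices lying on at least one shortest $u$--$v$ path is denoted by $S_{uv}$. Every label satisfies $u\in H_u$, because $S_{uu}=\{u\}$. We use the fact that a tree on $m$ vertices has a hub labeling with labels of size at most $\log_2m+1$~\cite{Peleg}: give a centroid to all vertices, delete it, and recurse.

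\subsection{Convex relaxation}\label{sec:relax}
Following~\cite{AMO}, a \emph{fractional labeling} is a vector $x\in[0,1]^{V\times V}$ such that
\begin{equation}\label{eq:lp}
\sum_{w\in S_{uv}}\min\{x_{uw},x_{vw}\}\ge1\qquad\text{for all }u,v\in V.
\end{equation}
Put $X_u=\sum_wx_{uw}$, so that $1\le X_u\le n$. Every hub labeling gives a fractional labeling with $X_u=|H_u|$. The constraints are linear after adding polynomially many variables, and $\|X\|_p$ is convex. Hence we can find in polynomial time a rational fractional labeling with
\begin{equation}\label{eq:opt}
\|X\|_p\le\Bigl(1+\frac1{20n}\Bigr)OPT,
\end{equation}
where $OPT$ is the optimal value of \HL{p}.

\section{Hub labeling on general graphs}\label{sec:alg}

All three parts of Theorem~\ref{thm:alg} come from one rounding lemma.

\begin{lemma}\label{lem:round}
Given a fractional labeling $x$, weights $\lambda_u>0$ and a number $\beta\in(0,1)$, all rational, we can compute in polynomial time a hub labeling with
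\[
\sum_u\lambda_u\,e^{\beta|H_u|/X_u}\le\frac{n^\beta}{1-\beta}\sum_u\lambda_u .
\]
\end{lemma}

\begin{proof}
For integers $d\ge0$, let $F(d)=\prod_{i=1}^d(1-\beta/i)^{-1}$. This function is increasing, and $F(0)=1$.

\begin{claim}\label{cl:F}
We have $F(n)\le n^\beta/(1-\beta)$. Moreover, if $d\ge1$ and $0\le d'\le d$, then
\[
F(d')\le F(d)\Bigl(1-\beta\,\frac{d-d'}{d}\Bigr).
\]
\end{claim}
\begin{proof}
For the first bound, apply $1-\beta/i\ge(1-1/i)^\beta$ to the factors with $i\ge2$. For the second, note that $F(i)-F(i-1)=\beta F(i)/i$. These differences are nonincreasing, since $F(i+1)/(i+1)=F(i)/(i+1-\beta)\le F(i)/i$. Hence $F(d)-F(d')\ge(d-d')\beta F(d)/d$.
\end{proof}

The algorithm keeps a set $H_u$, initially empty, and a counter $c_u$, initially zero, for each vertex $u$. Let $d_u$ be the number of vertices $v$ for which $\{u,v\}$ is not yet covered. A \emph{move} is a pair $(w,\theta)\in V\times(0,1]$. It \emph{touches} $u$ if $d_u>0$ and $x_{uw}\ge\theta$. To perform the move, we add $w$ to $H_u$ and increase $c_u$ by one, for every touched $u$. Thus $|H_u|\le c_u$ at all times. Define
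\[
\Phi=\sum_u\Phi_u,\qquad\Phi_u=\lambda_u\,F(d_u)\,(1-\beta/X_u)^{-c_u}.
\]
While some pair is uncovered, the algorithm performs a move given by the next claim.

\begin{claim}
If some pair is uncovered, then some move covers a new pair and does not increase $\Phi$.
\end{claim}
\begin{proof}
Give the set of moves the product of counting measure and Lebesgue measure. Primes denote values after the move. A move that does not touch $u$ has $\Phi'_u\le\Phi_u$.

Suppose that $d_u>0$. The set $\Omega_u$ of moves touching $u$ has measure $X_u$. If $\{u,v\}$ is uncovered, then every move $(w,\theta)$ with $w\in S_{uv}$ and $\theta\le\min\{x_{uw},x_{vw}\}$ touches both $u$ and $v$, and covers the pair. By~\eqref{eq:lp}, these moves have measure at least $1$. Summing over $v$ gives $\int_{\Omega_u}(d_u-d'_u)\ge d_u$. By Claim~\ref{cl:F},
\[
\int_{\Omega_u}\Phi'_u\le\frac{\Phi_u}{1-\beta/X_u}\int_{\Omega_u}\Bigl(1-\beta\,\frac{d_u-d'_u}{d_u}\Bigr)\le\frac{\Phi_u\,(X_u-\beta)}{1-\beta/X_u}=\int_{\Omega_u}\Phi_u .
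\]
Let $\Omega$ be the set of moves that touch some vertex. It has positive measure, and we have shown that $\int_\Omega(\Phi'-\Phi)\le0$. So some move in $\Omega$ has $\Phi'\le\Phi$. This move increases a counter, and must therefore decrease some $d_u$.
\end{proof}

There are at most $n^2$ iterations. In each, it suffices to try the moves $(w,x_{uw})$ with $x_{uw}>0$, and all arithmetic is on rationals of polynomial length. Initially $\Phi=F(n)\sum_u\lambda_u$. At the end,
\[
\Phi=\sum_u\lambda_u(1-\beta/X_u)^{-c_u}\ge\sum_u\lambda_ue^{\beta|H_u|/X_u}.
\]
The bound on $F(n)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume $n\ge3$, and take a fractional labeling satisfying~\eqref{eq:opt}. First let $p\le\ln n$. Apply Lemma~\ref{lem:round} with rational weights $\lambda_u\in[X_u^p,2X_u^p]$ and a value of $\beta$ to be chosen below. Pick $u$ at random with probability proportional to $X_u^p$, and let $Y=|H_u|/X_u$. Then
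\[
\E\,e^{\beta Y}\le\frac{2n^\beta}{1-\beta}=e^{\beta\rho},\qquad\text{where }\rho=\ln n+\frac1\beta\ln\frac2{1-\beta}.
\]
If $p\le\beta\rho$, the inequality $t\le e^{t-1}$ and Jensen's inequality give
\[
\frac{\|H\|_p^p}{\rho^p\|X\|_p^p}=\E\,(Y/\rho)^p\le\E\,e^{p(Y-\rho)/\rho}\le\bigl(\E\,e^{\beta(Y-\rho)}\bigr)^{p/(\beta\rho)}\le1 .
\]
For $\beta=1/2$ we have $\beta\rho\ge\frac12\ln n$ and $\rho<\ln n+2.8$. Together with~\eqref{eq:opt}, this proves part~1. For $\beta=1-1/\lceil\ln n\rceil$ we have $\beta\rho\ge\ln n-1+\ln4>\ln n$ and $\rho=\ln n+O(\log\log n)$. This proves part~2.

For part~3, use the latter $\beta$ and set all $\lambda_u=1$. Every vertex then satisfies $e^{\beta|H_u|/X_u}\le n^{1+\beta}\lceil\ln n\rceil$. Hence $|H_u|\le(2\ln n+O(\log\log n))X_u$ for all $u$.
\end{proof}

\section{Hardness of approximating hub labeling}\label{sec:hard}

We first build a four-layer graph that carries the gap (Sections~\ref{sec:input}--\ref{sec:no}). We then turn it into a graph of diameter $3$ (Section~\ref{sec:diam}) and into a graph of maximum degree $3$ (Section~\ref{sec:deg}).

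\subsection{Two covering problems}\label{sec:input}

We use two known reductions, stated in their gap forms. The first is due to Dinur and Steurer, building on Feige~\cite{Feige} and Moshkovitz~\cite{Mosh}. In it, $Q$ is the size of the Set Cover instance, which is at least the size of the input formula.

\begin{theorem}[Dinur and Steurer {\cite[Corollary 1.5]{DS}}, Moshkovitz~\cite{Mosh}]\label{thm:sc}
For every $\eta>0$, a polynomial-time algorithm maps a 3-CNF formula $\varphi$ to a positive integer $k_0$ and a Set Cover instance of size $Q\ge|\varphi|$ (so it has at most $Q$ elements and at most $Q$ sets), with the following property. If $\varphi$ is satisfiable, there is a cover with at most $k_0$ sets. Otherwise, every cover has at least $(1-\eta)k_0\ln Q$ sets.
\end{theorem}

\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR}]\label{thm:vc}
For every integer $j\ge3$, a polynomial-time algorithm maps a 3-CNF formula $\varphi$ to a positive integer $\tau$ and a $j$-uniform hypergraph $(Z,\cE)$, with the following property. If $\varphi$ is satisfiable, there is a vertex cover of size at most $\tau$. Otherwise, every vertex cover has size at least $(j-2)\tau$.
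\end{theorem}

From now on, fix an integer $j\ge20$ and put $\alpha=1/j$. At the end we take $j$ large in terms of $\varepsilon$. We apply both reductions to the same formula, making the Set Cover instance much larger than the hypergraph.

\begin{lemma}\label{lem:input}
Given $\varphi$, we can compute in polynomial time a prime $q$ with $|\varphi|\le q\le|\varphi|^{O(1)}$, a $j$-uniform hypergraph $(Z,\cE)$ with $Z\subseteq\F_q$, a family $\cS$ of sets with union $\F_q$, and positive integers $\tau,k$, such that the following hold with $M=|Z|+|\cE|$.
\begin{enumerate}
\item We have $M^{2j+2}\le q$, \ $\tau\le M$, \ $|\cS|\le q$ \ and \ $M\ln^2q\le k\le q$.
\item If $\varphi$ is satisfiable, then $(Z,\cE)$ has a vertex cover of size at most $\tau$, and $\F_q$ is covered by at most $k$ sets of $\cS$.
\item If $\varphi$ is unsatisfiable, then every vertex cover has size at least $(j-2)\tau$, and every cover of $\F_q$ uses at least $\kappa:=(1-\alpha)k\ln q$ sets of $\cS$.
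\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $(Z,\cE)$ and $\tau$ from Theorem~\ref{thm:vc}. Let $\eta=\alpha/2$. Pad $\varphi$ until its size exceeds both $M^{(2j+2)/\eta}$ and a large constant, and apply Theorem~\ref{thm:sc}. We may assume $\tau\le|Z|$ and $k_0\le Q$, since lowering these numbers to these values preserves both guarantees.

Take $\mu=4M\lceil\ln Q\rceil^2$ disjoint copies of the Set Cover instance, and put $k=\mu k_0$. Choose a prime $q\in[\mu Q,2\mu Q]$. Duplicate an element until the universe has size $q$, and identify the universe with $\F_q$. Also identify $Z$ with any subset of $\F_q$ of the same size. The padding ensures $2\mu\le Q^\eta$, so $Q\le q\le Q^{1+\eta}$. All three items follow; for the last one, use $(1-\eta)/(1+\eta)\ge1-\alpha$.
\end{proof}

We assume throughout that $q$ is sufficiently large in terms of $j$. Asymptotic notation refers to $q\to\infty$ with $j$ fixed.

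\subsection{The layered graph}\label{sec:layer}

Let $A=q^9$ and $B=q^{12}$. Below, the indices range over
\[
a,c\in[A],\quad b\in[B],\quad g\in[q^3],\quad s\in Z,\quad i\in\F_q,\quad S\in\cS,\quad e\in\cE .
\]
The graph $G_0$ has four layers.
\begin{itemize}
\item $V_1$ consists of the \emph{clients} $(a,c,f)$, where $f$ is a univariate polynomial over $\F_q$ of degree less than $j$.
\item $V_2$ consists of the \emph{routers} $(a,b,c,s,i)$.
\item $V_3$ consists of the \emph{set vertices} $(a,b,s,i,S)$.
\item $V_4$ consists of the \emph{points} $(b,g,e,y,z)$, where $y=(y_s)_{s\in e}\in\F_q^{e}$ and $z\in\F_q$.
\end{itemize}
Its edges are as follows, where equal letters stand for equal values.
\begin{itemize}
\item The client $(a,c,f)$ is adjacent to the router $(a,b,c,s,i)$ if $f(s)=i$.
\item The router $(a,b,c,s,i)$ is adjacent to every set vertex $(a,b,s,i,S)$.
\item The set vertex $(a,b,s,i,S)$ is adjacent to the point $(b,g,e,y,z)$ if $s\in e$ and $y_s+zi\in S$.
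\end{itemize}

A path is \emph{straight} if it consists of one vertex from each layer. The straight paths between a client $t=(a,c,f)$ and a point $x=(b,g,e,y,z)$ are exactly
\begin{equation}\label{eq:straight}
t,\quad(a,b,c,s,f(s)),\quad(a,b,s,f(s),S),\quad x\qquad\text{with }s\in e\text{ and }y_s+zf(s)\in S .
\end{equation}
At least one exists, because $\cS$ covers $\F_q$.

Routers and set vertices are called \emph{middle} vertices. Those with first coordinates $(a,b)$ form the \emph{block} $(a,b)$. Note that all straight $t$--$x$ paths use the same block. Let $\Mid(v)$ be the set of middle neighbors of $v$. Every edge of $G_0$ has a middle endpoint.

Put $L=B\tau k$ and $\Delta=BM$. A block has at most $AMq+Mq^2\le q^{11}$ vertices. A client has $B|Z|$ neighbors, and a point has at most $Ajq^2=jq^{11}$. The middle neighbors of a middle vertex lie in its own block. Therefore
\begin{equation}\label{eq:small}
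\text{every block and every set $\Mid(v)$ has size at most }\Delta,\qquad\text{and}\qquad\Delta\le L/\ln^2q .
\end{equation}
Almost all vertices are clients:
\begin{equation}\label{eq:count}
|V_1|=A^2q^j=q^{j+18},\qquad|V_2|+|V_3|\le ABq^{11}=q^{32},\qquad|V_4|\le Bq^3Mq^{j+1}\le q^{j+17}.
\end{equation}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then every client $t$ has a set $C_t\subseteq V_3$ with $|C_t|\le L$ such that, for every point $x$, some straight $t$--$x$ path meets $C_t$.
\end{lemma}
\begin{proof}
Let $Z^*$ be a vertex cover with $|Z^*|\le\tau$, and let $\cS^*\subseteq\cS$ be a cover with $|\cS^*|\le k$. For $t=(a,c,f)$, take
\[
C_t=\{(a,b,s,f(s),S):b\in[B],\ s\in Z^*,\ S\in\cS^*\}.
\]
Given $x=(b,g,e,y,z)$, choose $s\in e\cap Z^*$, and then $S\in\cS^*$ containing $y_s+zf(s)$. Now apply~\eqref{eq:straight}.
\end{proof}

\subsection{A lower bound in the unsatisfiable case}\label{sec:no}

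We need Dvir's Kakeya bound~\cite{Dvir} for sets that contain lines in only a fraction of the directions. For completeness, we include his argument.

\begin{lemma}\label{lem:kakeya}
Let $0<\delta\le1$ and $\cK\subseteq\F_q^j\times\F_q$. Suppose that for at least $\delta q^j$ vectors $\omega\in\F_q^j$ there is $u\in\F_q^j$ with $\{(u+z\omega,z):z\in\F_q\}\subseteq\cK$. Then $|\cK|\ge(\delta q)^{j+1}/(j+1)!$.
\end{lemma}
\begin{proof}
Let $D=\lceil\delta q\rceil-1$, so $D<\delta q\le q$. The polynomials of degree at most $D$ in $j+1$ variables form a space of dimension $\binom{D+j+1}{j+1}\ge(\delta q)^{j+1}/(j+1)!$. If $|\cK|$ is smaller than this, a nonzero such polynomial $P$ vanishes on $\cK$. Let $d$ be its degree and $P_d$ its homogeneous part of degree $d$.

For each of the given lines, $P(u+z\omega,z)$ is a polynomial in $z$ with degree less than $q$ and with $q$ roots, so it is zero. Its coefficient of $z^d$ is $P_d(\omega,1)$. Thus the nonzero polynomial $P_d(\cdot,1)$ has at least $\delta q^j>Dq^{j-1}$ zeros in $\F_q^j$. This contradicts the Schwartz--Zippel lemma.
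\end{proof}

The next lemma is the core of the reduction.

\begin{lemma}\label{lem:no}
Suppose that $\varphi$ is unsatisfiable. Let $\{H_v\}_{v\in V_1\cup V_4}$ be sets such that, for every client $t$ and point $x$, some straight $t$--$x$ path meets $H_t\cap H_x$. Then
\[
\sum_{v\in V_1\cup V_4}|H_v|\ \ge\ (1-\alpha)^2(j-2)\,L\,|V_1|\ln q .
\]
\end{lemma}

\begin{proof}
Denote the sum by $N$, and assume that the inequality fails. Since $(j-2)\tau\kappa\le jMq\ln q\le q^2$, we have
\begin{equation}\label{eq:N}
N<(1-\alpha)(j-2)\tau\kappa\,B|V_1|\le q^2B|V_1| .
\end{equation}
Let $V_4^{b,g}$ be the set of points with first coordinates $(b,g)$. Let $R_{a,c}^{b,g}$ be the set of $x\in V_4^{b,g}$ such that $H_x$ contains a client or a router whose indices $a$ and $c$ have the given values. Each member of $H_x$ places $x$ in at most one of these sets, so $\sum_{a,c,b,g}|R_{a,c}^{b,g}|\le N$.

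Choose $a,c,b,g,f$ independently and uniformly, and let $t=(a,c,f)$. We bound the probabilities of three bad events, using Markov's inequality and~\eqref{eq:N}.
\begin{enumerate}
\item[(i)] \emph{$H_t$ contains at least $(j-2)\tau\kappa$ vertices of the block $(a,b)$.} The expected number of such vertices is at most $N/(|V_1|B)$, so the probability is at most $1-\alpha$.
\item[(ii)] \emph{$H_t$ meets $V_4^{b,g}$.} The probability is at most $N/(|V_1|Bq^3)\le1/q$.
\item[(iii)] \emph{$|R_{a,c}^{b,g}|\ge q^j$.} The expected size is at most $N/(A^2Bq^3)\le q^{j-1}$, so the probability is at most $1/q$.
\end{enumerate}
With probability at least $\alpha-2/q\ge\alpha/2$, no bad event occurs. Hence we can fix $a,c,b,g$ so that $R=R_{a,c}^{b,g}$ has fewer than $q^j$ points, and at least $\alpha q^j/2$ polynomials $f$ avoid (i) and (ii). Call these polynomials \emph{good}.

\begin{claim}\label{cl:line}
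For every good $f$ there are $e\in\cE$ and $u\in\F_q^e$ such that $R$ contains all the points
\[
x_z=\bigl(b,\,g,\,e,\,(u_s-zf(s))_{s\in e},\,z\bigr),\qquad z\in\F_q .
\]
\end{claim}
\begin{proof}
Let $t=(a,c,f)$. For $s\in Z$, put $\cS_s=\{S:(a,b,s,f(s),S)\in H_t\}$. Call $s$ \emph{saturated} if $\cS_s$ covers $\F_q$; in that case $|\cS_s|\ge\kappa$. Since (i) does not occur, fewer than $(j-2)\tau$ vertices are saturated. They do not form a vertex cover, so some hyperedge $e$ contains none of them. For each $s\in e$, choose $u_s\in\F_q$ outside all sets of $\cS_s$.

Fix $z$, and take a straight $t$--$x_z$ path that meets $H_t\cap H_{x_z}$. By~\eqref{eq:straight}, its set vertex is $(a,b,s,f(s),S)$ with $s\in e$ and $u_s\in S$. By the choice of $u_s$, this vertex is not in $H_t$. Neither is $x_z$, because (ii) does not occur. So $H_{x_z}$ contains the client or the router of the path. Both have indices $a$ and $c$, and thus $x_z\in R$.
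\end{proof}

Put $\delta=\alpha/(2M)$. Some hyperedge $e$ is returned by Claim~\ref{cl:line} for at least $\delta q^j$ good polynomials. Their direction vectors $(-f(s))_{s\in e}$ are distinct, since $|e|=j$ and the polynomials have degree less than $j$. We apply Lemma~\ref{lem:kakeya} to $\cK=\{(y,z):(b,g,e,y,z)\in R\}$. As $M^{j+1}\le\sqrt q$, we obtain
\[
|R|\ge\frac{(\delta q)^{j+1}}{(j+1)!}\ge\frac{(\alpha/2)^{j+1}}{(j+1)!}\,q^{j+1/2}\ge q^j .
\]
This contradicts $|R|<q^j$.
\end{proof}

\subsection{Graphs of diameter 3}\label{sec:diam}

It remains to make all other pairs cheap to cover. As in~\cite{AMO}, we add a few auxiliary vertices of high degree for this purpose.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Form $G$ from $G_0$ by adding vertices $W_1,W_2,W_3$, where $W_i$ is adjacent to all of $V_i\cup V_{i+1}$. All edges have length $1$. Let $K=\lfloor(1+\alpha)L\rfloor$.

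Assign height $i$ to the layer $V_i$ and height $i+\frac12$ to $W_i$. An edge of $G_0$ changes the height by $1$, and any other edge changes it by $\frac12$. Hence the shortest paths between a client and a point are exactly the straight paths.

Vertices in equal or consecutive layers have a common neighbor $W_i$. A client $t$ and a set vertex $\sigma$ are joined by the path $t,W_1,r,\sigma$, where $r$ is any router adjacent to $\sigma$. Likewise, a router $r$ and a point $x$ are joined by a path $r,\sigma,W_3,x$. Finally, every client has an adjacent router, every point has an adjacent set vertex, and every middle vertex has a middle neighbor. So each $W_i$ is within distance $3$ of all vertices. Thus $G$ has diameter $3$.

\smallskip\noindent\textbf{Case $\varphi$ satisfiable.}
Give every vertex itself and $W_1,W_2,W_3$ as hubs. Give each vertex $v$ of $G_0$ the set $\Mid(v)$, and each client $t$ the set $C_t$ of Lemma~\ref{lem:yes}. By~\eqref{eq:small}, all labels have size at most $L+\Delta+4\le K$. We check the pairs of distinct vertices.
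\begin{itemize}
\item A pair containing $W_i$ is covered by $W_i$.
\item An edge of $G_0$ is covered by a middle endpoint.
\item A nonadjacent pair in equal or consecutive layers is covered by some $W_i$.
\item Suppose $u$ and $v$ are two layers apart. If their distance is $2$, they have a common neighbor in the layer between them, which lies in $\Mid(u)\cap\Mid(v)$. Otherwise their distance is $3$, and $W_1$ or $W_3$ covers them.
\item A client $t$ and a point $x$ are covered by a vertex of $C_t\cap\Mid(x)$.
\end{itemize}

\noindent\textbf{Case $\varphi$ unsatisfiable.}
Lemma~\ref{lem:no} applies to every hub labeling of $G$. By~\eqref{eq:count}, $n=(1+o(1))|V_1|$ and $\ln n=(j+18+o(1))\ln q$. Hence
\[
\frac{\sum_u|H_u|}{Kn\ln n}\ge\frac{(1-\alpha)^2}{1+\alpha}\cdot\frac{j-2}{j+18}-o(1).
\]
Since $\alpha=1/j$, this exceeds $1-\varepsilon$ when $j$ is a large enough constant. For fixed $j$, the construction takes polynomial time.
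\end{proof}

\begin{remark}
The diameter cannot be lowered in Theorem~\ref{thm:hard}(a) unless $\mathrm P=\mathrm{NP}$. In an unweighted graph of diameter $2$, the closed neighborhoods form a hub labeling of total size $n+2|E|$, and every hub labeling has total size at least $n+|E|$.
\end{remark}

\subsection{Graphs of maximum degree 3}\label{sec:deg}

We replace vertices by binary trees and edges by paths. This is a familiar device, used for instance in~\cite{KUV} for lower bounds on label size. Here it must cost only a factor $1+o(1)$ in the size of every label, including the labels of the new vertices.

\paragraph{A weighted graph.}
Give the edges of $G_0$ length $5$. Add one vertex $W$, joined to each middle vertex by an edge of length $4$ and to each client and point by an edge of length $8$. Call the result $G_1$. All its distances are at most $16$. Put $\Mid^+(v)=\Mid(v)\cup\{W\}$ for $v\ne W$, and $\Mid^+(W)=\varnothing$.

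\begin{claim}\label{cl:G1}
Let $v_0,\dots,v_m$ be a shortest path in $G_1$ with $m\ge1$. Up to reversal, one of the following holds:
\begin{enumerate}
\item $m=1$ and $v_1\in\Mid^+(v_0)$;
\item $m=2$ and $v_1\in\Mid^+(v_0)\cap\Mid^+(v_2)$;
\item $m=3$ and the path is straight.
\end{enumerate}
Every shortest path between a client and a point is straight.
\end{claim}
\begin{proof}
A path from $W$ with two or more edges has length at least $9$, so it is not shortest. This settles the paths that contain $W$.

Consider a shortest path avoiding $W$. Two middle vertices are at distance at most $8<10$, so any two middle vertices on the path are consecutive on it. In $G_0$, clients and points have only middle neighbors, so they cannot be interior vertices of the path. Thus all interior vertices are middle vertices, and $m\le3$. If $m=3$, the interior vertices are a router and a set vertex, and the ends are not middle vertices, so the path is straight.

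For the last statement, a straight path has length $15$, and every other path from a client to a point has length at least $16$.
\end{proof}

\paragraph{The construction.}
Let $h=\lceil\log_2|V(G_1)|\rceil=O(\log q)$. Replace each vertex $v$ of $G_1$ by a rooted tree $T_v$, its \emph{core}, with root $\hat v$. The leaves of $T_v$ are \emph{ports} $\pi(v,u)$, one for each neighbor $u$ of $v$. We assemble the cores from balanced binary trees.
\begin{itemize}
\item $T_W$ is a binary tree.
\item If $v$ is a middle vertex, $\hat v$ has up to three branches. They hold the ports toward the previous layer, the ports toward the next layer, and the port toward $W$.
\item If $v$ is a client or a point, $\hat v$ has two branches. One is the port toward $W$. The other is a binary tree with one leaf, called a \emph{gate}, for each block adjacent to $v$. Each gate is in turn the root of a binary tree whose leaves are the ports toward its block.
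\end{itemize}
Every core has depth at most $3h$. Put $\Lambda=50h$. For each edge $uv$ of $G_1$, of length $l$, join $\pi(u,v)$ to $\pi(v,u)$ by a path, called a \emph{link}. Choose its length so that the resulting path from $\hat u$ to $\hat v$ has exactly $l\Lambda$ edges. Finally, attach to the root of every client and point a \emph{tail}, which is a path of $q^{13}$ new vertices. (Tails play the role of the pendant vertices in~\cite{AMO}.)

The resulting unweighted graph $G$ has maximum degree $3$. By~\eqref{eq:small} and~\eqref{eq:count}, $G_1$ has $O(\Delta|V_1|)$ edges. So the cores and links contain $O(h\Delta|V_1|)=o(q^{13}|V_1|)$ vertices in total, and
\begin{equation}\label{eq:n3}
n=(1+o(1))\,q^{13}|V_1|,\qquad\ln n=(j+31+o(1))\ln q .
\end{equation}

A simple path in $G$ passes from one core to another by traversing a whole link. The cores that it visits therefore define a walk in $G_1$, which we call its \emph{trace}.

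\begin{claim}\label{cl:trace}
If a shortest path in $G$ meets a core, then its trace is a shortest path in $G_1$.
\end{claim}
\begin{proof}
Suppose the trace has $m$ edges and length $l$, so $m\le l/4$. Let $d\le16$ be the distance in $G_1$ between its ends. Consider the subpath between the first and last core vertices. The links on it have at least $l\Lambda-6hm\ge l(\Lambda-2h)$ edges. Its ends are also joined, through the roots, by a walk of length at most $d\Lambda+6h$. If $l\ge d+1$, then $(d+1)(\Lambda-2h)\le d\Lambda+6h$. This gives $\Lambda\le40h$, a contradiction. As lengths in $G_1$ are integers, $l=d$.
\end{proof}

Let $T_v^+$ be the tree formed by $T_v$, the tail of $v$ if there is one, and the interior vertices of the links at $v$. We root it at $\hat v$. Each vertex of $G$ lies in one such tree, or in two trees $T_u^+,T_v^+$ with $u,v$ adjacent.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
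Again let $K=\lfloor(1+\alpha)L\rfloor$.

\smallskip\noindent\textbf{Case $\varphi$ satisfiable.}
Fix a hub labeling $J^v$ of each tree $T_v^+$, with labels of size at most $\log_2n+1$. For every $v$ and every vertex $\xi\in T_v^+$, put the following vertices into $H_\xi$:
\begin{enumerate}
\item the set $J^v_\xi$;
\item the root $\hat w$ and the set $J^w_{\pi(w,v)}$, for each $w\in\Mid^+(v)$;
\item if $v$ is a client, the roots $\hat\sigma$ for $\sigma\in C_v$;
\item if $v$ is a client or a point, and $\xi$ is a gate of $T_v^+$ or a descendant of one, the roots $\hat w$ of all vertices $w$ in the block of that gate.
\end{enumerate}
Clients are pairwise nonadjacent, so rule~3 applies to $\xi$ at most once. By~\eqref{eq:small},
\[
|H_\xi|\le L+O(\Delta\log q)=(1+o(1))L\le K .
\]

Let $P$ be a shortest path from $\xi$ to $\xi'$. If $P$ meets at most one core, it lies in a single tree $T_v^+$, and rule~1 covers the pair. Otherwise, let $v_0,\dots,v_m$ be its trace. Then $\xi\in T^+_{v_0}$ and $\xi'\in T^+_{v_m}$. By Claims~\ref{cl:G1} and~\ref{cl:trace}, there are three cases up to reversal.

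If $m=1$, then $P$ contains the path of $T_{v_1}^+$ from $\pi(v_1,v_0)$ to $\xi'$. That path meets $J^{v_1}_{\pi(v_1,v_0)}\cap J^{v_1}_{\xi'}$, so rules~1 and~2 cover the pair.

If $m=2$, then $P$ contains the path of $T_{v_1}$ from $\pi(v_1,v_0)$ to $\pi(v_1,v_2)$, so rule~2 covers the pair.

If $m=3$, the trace is a straight path $t,r,\sigma,x$. The path $P$ enters and leaves each of $T_r$ and $T_\sigma$ by different branches, so it contains $\hat r$ and $\hat\sigma$. Rule~2 gives $\hat r\in H_\xi$ and $\hat\sigma\in H_{\xi'}$. Let $\gamma_t\in T_t$ and $\gamma_x\in T_x$ be the gates of the block that contains $r$ and $\sigma$. If $\xi$ is at or below $\gamma_t$, rule~4 gives $\hat\sigma\in H_\xi$. If $\xi'$ is at or below $\gamma_x$, it gives $\hat r\in H_{\xi'}$. In both situations the pair is covered.

Otherwise $P$ passes through both gates. Every straight $t$--$x$ path corresponds to a path in $G$ from $\hat t$ to $\hat x$ with exactly $15\Lambda$ edges. All these paths use the same block, so they share their segments from $\hat t$ to $\gamma_t$ and from $\gamma_x$ to $\hat x$. Their segments between the gates therefore have equal length, and one of these segments is part of $P$. By Lemma~\ref{lem:yes}, we can replace it by a segment through $\hat\sigma'$ for some $\sigma'\in C_t\cap\Mid(x)$. The result is again a shortest path from $\xi$ to $\xi'$, and $\hat\sigma'\in H_\xi\cap H_{\xi'}$ by rules~2 and~3.

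\smallskip\noindent\textbf{Case $\varphi$ unsatisfiable.}
Let $H$ be a hub labeling of $G$. For each client or point $v$, let $v^*$ be a vertex of its tail with the smallest label. Fix a map $\psi:V(G)\to V(G_1)$ with $\xi\in T^+_{\psi(\xi)}$ for all $\xi$.

By Claims~\ref{cl:G1} and~\ref{cl:trace}, every shortest path from $t^*$ to $x^*$ has a straight $t$--$x$ path as its trace, and $\psi$ maps its vertices into that trace. So the sets $\psi(H_{v^*})$ satisfy the hypothesis of Lemma~\ref{lem:no}. Consequently,
\[
\sum_\xi|H_\xi|\ge q^{13}\sum_{v\in V_1\cup V_4}|H_{v^*}|\ge(1-\alpha)^2(j-2)\,L\,q^{13}|V_1|\ln q .
\]
By~\eqref{eq:n3}, this is at least
\[
\Bigl(\frac{(1-\alpha)^2}{1+\alpha}\cdot\frac{j-2}{j+31}-o(1)\Bigr)Kn\ln n,
\]
which exceeds $(1-\varepsilon)Kn\ln n$ when $j$ is a large enough constant.
\end{proof}

\appendix
\section{Hub labeling on directed graphs}\label{app:dir}

In a directed graph, each vertex $u$ has a forward label $H_u^{\rightarrow}$ and a backward label $H_u^{\leftarrow}$. Whenever $v$ is reachable from $u$, including $v=u$, some shortest path from $u$ to $v$ must meet $H_u^{\rightarrow}\cap H_v^{\leftarrow}$. We write $|H_u|=|H_u^{\rightarrow}|+|H_u^{\leftarrow}|$. The reachability version of~\cite{CHKZ} allows any path in place of a shortest one.

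\begin{theorem}
For both directed versions, the gap problem of Theorem~\ref{thm:hard} is NP-hard on unweighted acyclic graphs with four layers. Theorem~\ref{thm:alg} holds for both versions on all directed graphs, with $\ln n+O(1)$ in place of $\ln n+3$.
\end{theorem}

\begin{proof}
For the hardness, direct the edges of $G_0$ from each layer to the next. Every directed path is then shortest, so the two versions coincide.

If $\varphi$ is satisfiable, put each vertex in both of its own labels. Add its middle out-neighbors to its forward label and its middle in-neighbors to its backward label. This covers all pairs at distance at most $2$. Adding $C_t$ to the forward label of each client $t$ covers the remaining pairs, and $|H_u|\le L+\Delta+2\le K$ for all $u$. If $\varphi$ is unsatisfiable, apply Lemma~\ref{lem:no} to the forward labels of the clients and the backward labels of the points, and conclude as in Section~\ref{sec:diam}.

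For the algorithm, use separate variables for the $2n$ labels. For every reachable pair $(u,v)$, impose~\eqref{eq:lp} on the forward variables of $u$ and the backward variables of $v$, where $S_{uv}$ is the set of admissible hubs. Each label takes part in at most $n$ pairs and has fractional size at least $1$. So the proof of Lemma~\ref{lem:round} applies with labels in place of vertices.

Let $X_u$ be the sum of the two fractional sizes at $u$, and give both labels of $u$ the weight $\lambda_u$. The ratio $|H_u|/X_u$ is at most the larger of the corresponding ratios for the two labels. Hence
\[
\sum_u\lambda_ue^{\beta|H_u|/X_u}\le\frac{2n^\beta}{1-\beta}\sum_u\lambda_u .
\]
The proof of Theorem~\ref{thm:alg} uses only $\beta\ge1/2$, so the extra factor $2$ adds a constant to each ratio.
\end{proof}

\end{document}
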